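# A number theoretic characterization of (FRS) morphisms in all residue characteristics: estimates on the number of $\mathcal O_F/\mathfrak m_F^k$-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluckers, Glazer and Hendel estimated the number of $\mathcal O_F/\mathfrak m_F^k$-points on the fibers of a flat morphism with rational singularities, uniformly over local fields $F$ of large residue characteristic. We remove the restriction on the residue characteristic. Our estimates hold for all non-Archimedean local fields at once, whatever their characteristic and ramification, with constants depending only on the complexity of the equations. We also prove exponential convergence of the normalized counts, and bound the loss at primes of bad reduction. The main tool is an effective Lang–Weil bound over $\mathcal O_F/\mathfrak m_F^k$, valid for arbitrary schemes.

## 1. Introduction

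### 1.1. Overview

A morphism $\varphi:X\to Y$ of smooth varieties is called (FRS) when it is flat and its fibers have rational singularities. Cluckers, Glazer and Hendel showed that, over a number field, this property can be read off from the sizes of the fibers over finite rings. Their theorem has two forms.

1. [CGH, Theorem A] covers all primes, but only the rings $\mathbb Z/p^k\mathbb Z$.
2. [CGH, Theorem 4.7] covers the rings $\mathcal O_F/\mathfrak m_F^k$ when the residue characteristic of $F$ exceeds an unspecified bound depending on $\varphi$.

We prove these estimates for all local fields simultaneously (Theorem A), with constants depending only on complexity (Theorem B). When the (FRS) property is assumed only in characteristic zero, we bound the loss at the bad primes (Theorem C).

### 1.2. Counting points over $\mathcal O_F/\mathfrak m_F^k$: the absolute case

Let $F$ be a non-Archimedean local field with residue field $\mathbb F_q$. Let $Z\subseteq\mathbb A^n_{\mathcal O_F}$ be defined by $r$ equations of degree at most $D$, and put
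$$d=n-r,\qquad g(k)=q^{-kd}\,\#Z(\mathcal O_F/\mathfrak m_F^k).$$
If the special fiber has dimension $d$, the Lang–Weil estimates control $g(1)$ in terms of $n$ and $D$ alone, with no exceptional characteristic.

**Question 1.1.** Does this uniformity persist for all $k$ when the special fiber has rational singularities?

Aizenbud–Avni [AA18] and Glazer [Gla19] treated a fixed $\mathbb Z$-scheme over the rings $\mathbb Z/p^k\mathbb Z$. Nguyen [Ngu26] recently bounded $g(k)-g(k-1)$ in terms of the poles of Igusa's zeta function. His constant depends only on complexity when $p$ is large in terms of $Z$. At the other primes it depends on $F$, which must have characteristic zero. For small positive characteristic, see [GH25] on integrability exponents and [AGKS] on the Chevalley map.

**Definition 1.2.** Let $Z$ be a reduced equidimensional local complete intersection over an algebraically closed field, and let $\omega$ denote a local generator of its dualizing sheaf. Then $Z$ is *canonical* if $\omega$ has no pole along any prime divisor over $Z$. It has *rational singularities* if it is canonical and admits a resolution of singularities.

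A canonical $Z$ is normal, since its conductor is trivial. In characteristic zero, Kempf's criterion shows that this is the usual notion of rational singularities.

### 1.3. Counting points over $\mathcal O_F/\mathfrak m_F^k$: the relative case

Let $A$ be a finitely generated ring, such as $\mathbb Z$, $\mathcal O_K[1/N]$ or $\mathbb F_p$. Let $\mathrm{Loc}$ be the collection of **all** non-Archimedean local fields $F$ equipped with a homomorphism $A\to\mathcal O_F$. Let $\varphi:X\to Y$ be a morphism of smooth finite type $A$-schemes of pure relative dimensions, with $d=\dim(X/A)-\dim(Y/A)\ge0$. For $y\in Y(\mathcal O_F)$ put
$$g_F(y,k)=q^{-kd}\,\#\varphi^{-1}(y\bmod\mathfrak m_F^k).$$

A *closed fiber* is the fiber over a point $\operatorname{Spec}\overline{\mathbb F}_p\to Y$. We call $\varphi$ *(FRS)* if it is flat and its closed fibers have rational singularities. By spreading out resolutions, an (FRS) morphism over a number field $K$ has an (FRS) model over some $\mathcal O_K[1/N]$.

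### 1.4. Main results

**Theorem A** (see also Theorem 4.3). *Let $\varphi$ be as in Section 1.3. Consider the following conditions, in which $C,s>0$ must be independent of $F\in\mathrm{Loc}$, $y\in Y(\mathcal O_F)$ and $k\ge l\ge1$.*

1. *$\varphi$ is (FRS).*
2. *$g_F(y,k)\le C$.*
3. *$|g_F(y,k)-g_F(y,1)|\le Cq^{-1}$.*
4. *$|g_F(y,k)-g_F(y,l)|\le Cq^{-\lceil sl\rceil}$.*
5. *The pushforward of the canonical measure of $X(\mathcal O_F)$ has a continuous density, bounded by $C$, with respect to the canonical measure of $Y(\mathcal O_F)$.*

*Then (1) implies (2)–(5), and each of (2)–(5) implies that $\varphi$ is flat with canonical closed fibers. Thus all five conditions are equivalent if the reduced closed fibers admit resolutions, as they do when $d\le3$ [CP19].*

Question 1.1 has a positive answer.

**Theorem B.** *For all $n,D$ there are $C,s>0$ with the following property. Let $F$ be any non-Archimedean local field and let $Z$ be as in Section 1.2. Suppose that the geometric special fiber has pure dimension $d$ and has rational or $F$-rational singularities. Then*
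$$|g(k)-g(l)|\le Cq^{-\lceil sl\rceil}\qquad(k\ge l\ge1).$$

Under the hypothesis of [CGH] alone, no constant works for all fields: for $x\mapsto3x$ the fiber over $0$ eventually has $|3|_F^{-1}$ points (cf. [CGH, Remark 4.8]). Nothing worse can happen.

**Theorem C.** *Let $\varphi:X\to Y$ be a morphism of finite type $\mathbb Z$-schemes, with $X_{\mathbb Q},Y_{\mathbb Q}$ smooth and $\varphi_{\mathbb Q}$ (FRS) of pure relative dimension $d$. There are $C>0$ and an integer $N\ge1$ such that*
$$\#\varphi^{-1}(y)\le C\,|N|_F^{-1}q^{kd}$$
*for all non-Archimedean local fields $F$ of characteristic zero, all $k\ge1$ and all $y\in Y(\mathcal O_F/\mathfrak m_F^k)$.*

#### 1.4.1. Main difficulties in the proof of Theorem A

The proof in [CGH] uses motivic integration, which discards finitely many residue characteristics. Each discarded prime carries infinitely many local fields, with unbounded wild ramification, so they cannot be treated one at a time. A resolution of a closed fiber does not help directly either, since it need not extend to the fibers over $\mathcal O_F$.

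#### 1.4.2. A Lang–Weil bound

We replace motivic integration by the following estimate, which has no geometric hypothesis.

**Theorem D.** *There is a computable constant $C_n$ such that, for every non-Archimedean local field $F$, every $Z\subseteq\mathbb A^n_{\mathcal O_F}$ defined by equations of degree at most $D$, and every $k\ge1$,*
$$\#Z(\mathcal O_F/\mathfrak m_F^k)\le\Theta(k)\,q^{\dim J_{k-1}(Z_{\mathbb F_q})},\qquad \Theta(k):=(2D)^{C_n}(2k)^{C_n\log(2k)}.$$

In equal characteristic, Bézout's theorem gives such a bound with a factor exponential in $k$. For small $q$ that factor destroys the saving provided by rational singularities.

#### 1.4.3. Sketch of proof of Theorem A

(a) We show that the volume of the solution set of a system of congruences is accounted for, up to the factor $\Theta(k)$, by one analytic polydisc of solutions (Theorem 3.1).

(b) A large polydisc forces the jet scheme of the special fiber to be large (Proposition 3.2). This gives Theorem D.

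(c) On a fiber with rational singularities, jets of contact order $j$ with the Jacobian ideal have codimension at least $\lambda j$. Polydiscs show that $\lambda>0$ can be chosen in terms of complexity (Proposition 4.2).

(d) Hensel's lemma reduces the estimates to summing $\Theta(3j)q^{-\lceil\lambda j\rceil}$.

### 1.5. Further discussion

Without resolution, we do not prove that canonical fibers suffice for (2)–(5). Theorem 4.3 gives an unconditional equivalence in terms of jets. A proof of resolution in all positive characteristics has recently been announced (see the account in [JS26]). We do not use it; it would make the last hypothesis of Theorem A automatic.

Several ideas below have antecedents. The successive changes of coordinates in Section 3 resemble Néron smoothening, and the Jacobian being maximized is a finite analogue of Temkin's Kähler seminorm [Tem16]. Proposition 3.6 was suggested by Gabber–Ramero's torsion-freeness theorem for differentials of valuation rings [GR03, §6.5]. Its proof uses a lattice version of balanced metrics and a dimension count with $p$-th powers in the spirit of Stepanov's method. The degeneration in Proposition 3.2 is modeled on [EMY03]. Our rate of convergence is a relative analogue of the bound by $\operatorname{lct}(f,J_f^2)$ in [CKM].

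### 1.6. Conventions

We write $\mathcal O=\mathcal O_F$, $\pi$ for a uniformizer and $p$ for the residue characteristic. We normalize $\operatorname{val}\pi=1$, $|\pi|=q^{-1}$ and $\operatorname{vol}\mathcal O^n=1$. We assume $n,D\ge1$. The degree of a rational function is the larger of the degrees of its numerator and denominator. We put $\dim\emptyset=-\infty$.

## 2. Preliminaries

### 2.1. Jet schemes and singularities

Let $Z=V(f_1,\dots,f_r)\subseteq\mathbb A^n$ over a field, let $d=n-r$, and let $\mathcal I$ be the ideal of $r\times r$ minors of $df$. Its image in $\mathcal O_Z$ is the $d$-th Fitting ideal of $\Omega_Z$. The next definition therefore also applies to schemes that are only locally of this form.

**Definition 2.1.** For $0\le j\le k$, let $C_{k,j}(Z)\subseteq J_{k-1}(Z)$ consist of the jets along which $\mathcal I$ vanishes modulo $t^j$. Put
$$\lambda(Z)=\inf_{1\le j\le k}\frac{kd-\dim C_{k,j}(Z)}{j}.$$

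**Proposition 2.2.** *Let $Z$ be reduced of pure dimension $d$ over an algebraically closed field. If $Z$ has rational or $F$-rational singularities, then $\lambda(Z)>0$.*

*Proof.* First, $(Z,\mathcal I^s)$ is log canonical for some rational $s>0$. Write $a_Z(E)$ for the log discrepancy of a divisor $E$. If $\omega$ is regular on a resolution $\widetilde Z$, then
$$a_Z(E)\ge a_{\widetilde Z}(E)\ge\operatorname{ord}_E(\mathcal I)/M,$$
where $M$ bounds the order of $\mathcal I\mathcal O_{\widetilde Z}$ at every point. If $Z$ is $F$-rational, it is strongly $F$-regular, being Gorenstein. Locally, for $0\ne u\in\mathcal I\mathcal O_Z$ and small $s$, the pair $(Z,s\operatorname{div}u)$ is then $F$-pure, hence log canonical [HW02, Theorem 3.3].

Let $W=Z^{\rm sing}$. Inversion of adjunction holds for normal local complete intersections in every characteristic [IR17, Theorem 3.23], and gives
$$\operatorname{mld}(W;\mathbb A^n,\mathcal I^s(f)^r)=\operatorname{mld}(W;Z,\mathcal I^s)\ge0.$$
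For $j\ge1$, the arcs of $\mathbb A^n$ above a component of $C_{k,j}(Z)$ form the maximal divisorial set of a valuation $m\operatorname{ord}_E$ centered in $W$. Its codimension is $m\,a_{\mathbb A^n}(E)$ [IR17, §3]. Hence $nk-\dim C_{k,j}(Z)\ge rk+sj$, that is, $\lambda(Z)\ge s$. ∎

### 2.2. Counting functions

Now let $f\in\mathcal O[x]^r$. For $0\le j\le k$ put
$$h(k,j)=q^{rk}\operatorname{vol}\{x\in\mathcal O^n:\operatorname{val}f(x)\ge k,\ \operatorname{val}\mathcal I(x)\ge j\}.$$
Thus $g(k)=h(k,0)$.

**Lemma 2.3.** *For $k>2i$, the number $m_i=h(k,i)-h(k,i+1)$ is independent of $k$. It equals the measure of $\{x\in Z(\mathcal O):\operatorname{val}\mathcal I(x)=i\}$ with respect to $|dx/df|$. The same holds within each residue class modulo $\pi$.*

*Proof.* If $\operatorname{val}\mathcal I(x)=i$, the same is true on the ball $x+\pi^{i+1}\mathcal O^n$. Since $df_x(\mathcal O^n)\supseteq\pi^i\mathcal O^r$, there is $R\in\mathcal O[u]^n$ with
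$$f(x+\pi^{i+1}u)=f(x)+\pi^{i+1}df_x\bigl(u+\pi R(u)\bigr).$$
The map $u\mapsto u+\pi R(u)$ is a measure-preserving bijection of $\mathcal O^n$. So $f$ pushes the measure of the ball to a uniform measure on a coset of a lattice containing $\pi^{2i+1}\mathcal O^r$. This proves independence of $k$. Letting $k\to\infty$ identifies the value. ∎

**Lemma 2.4.** *Suppose that $h(k,j)\le b\,\Theta(k)q^{-\lceil\lambda j\rceil}$ for $1\le j\le k\le3j$, where $b,\lambda>0$. Let $0<s<\lambda/2$ and $C=2b\sum_{i\ge1}\Theta(3i)2^{-(\lambda-2s)i}<\infty$. Then, for $1\le j,l\le k$,*
$$h(k,j)\le Cq^{-\lceil2sj\rceil},\qquad |g(k)-g(l)|\le Cq^{-\lceil sl\rceil}.$$
*The conclusion at level $k$ uses the hypothesis only at levels at most $k$.*

*Proof.* We have $m_i\le h(2i+1,i)$, so
$$h(k,j)=\sum_{j\le i<k/2}m_i+h\bigl(k,\max(j,\lceil k/2\rceil)\bigr)\le b\sum_{i\ge j}\Theta(3i)q^{-\lceil\lambda i\rceil}.\tag{2.1}$$
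For $i\ge j$, the integer $\lceil\lambda i\rceil-\lceil2sj\rceil$ is nonnegative and at least $(\lambda-2s)i-1$. As $q\ge2$, the first bound follows. The second follows from it and the identity
$$g(k)-g(l)=h(k,\lceil l/2\rceil)-h(l,\lceil l/2\rceil),\tag{2.2}$$
which is a consequence of Lemma 2.3. ∎

## 3. An approximation of volumes by polydiscs

Fix $k\ge1$, finitely many $f_i\in\mathcal O[x_1,\dots,x_n]$ of degree at most $D$, and integers $0\le k_i\le k$. Put
$$S=\{x\in\mathcal O^n:\operatorname{val}f_i(x)\ge k_i\text{ for all }i\}.$$
Let $\mathcal J\subseteq J_{k-1}(\mathbb A^n_{\mathbb F_q})$ consist of the jets along which each reduction $\bar f_i$ vanishes modulo $t^{k_i}$.

A *polydisc* is a tuple $\Psi\in\mathcal O[[z_1,\dots,z_n]]^n$ such that $f_i(\Psi)\in\pi^{k_i}\mathcal O[[z]]$ for all $i$ and
$$c(\Psi):=\operatorname{val}\operatorname{Jac}\Psi(0)<\infty.$$
Its *center* is $\Psi(0)\bmod\pi$, which we also regard as a constant jet.

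**Theorem 3.1.** *If $S\ne\emptyset$, there is a polydisc $\Psi$ with $\operatorname{vol}S\le\Theta(k)q^{-c(\Psi)}$.*

**Proposition 3.2.** *If $\Psi$ is a polydisc with center $a$, then $\dim_a\mathcal J\ge nk-c(\Psi)$.*

Together they give the following statement, whose case $k_i=k$ is Theorem D.

**Corollary 3.3.** $q^{nk}\operatorname{vol}S\le\Theta(k)q^{\dim\mathcal J}$.

### 3.1. Charts and the proof of Theorem 3.1

Let $\delta\ge D$ be an integer. A *chart of degree at most $\delta$* is a pair $(T,\gamma)$, where $T\subseteq S$ is nonempty, compact and open, and $\gamma=(\gamma_1,\dots,\gamma_n)$ consists of rational functions over $F$ of degree at most $\delta$. We require that their denominators and $\operatorname{Jac}\gamma$ have no zero on $T$, and that $\gamma(T)\subseteq\mathcal O^n$. By Bézout's theorem and change of variables,
$$\int_T|\operatorname{Jac}\gamma|\,dx\le\delta^n.\tag{3.1}$$

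Let $\mu$ be Haar measure on $T$, normalized to have mass one. Let $\partial_1,\dots,\partial_n$ be the derivations dual to $d\gamma_1,\dots,d\gamma_n$. The *expansion at $x\in T$* of a function is its Taylor series in $z=\gamma-\gamma(x)$. For an integer $\tau\ge0$ put $Q=q^\tau$.

**Definition 3.4.** The chart is *$(\tau,L)$-regular* if, for every $i$ and every rational function $u$ of degree at most $L\delta$,
$$\mu\{|u|\le1,\ |\partial_iu|>Q\}\le1/L.$$

**Lemma 3.5.** *Suppose that the chart is $(\tau,L)$-regular, $N\ge1$, $L\ge6nN$ and $\deg u\le L\delta/(6nN)$. Then*
$$\mu\{|u|\le1,\ |\partial^Iu|>Q^{|I|}\text{ for some }|I|\le N\}\le(N+1)^n/L.$$

*Proof.* By Cramer's rule, $\partial_i=G^{-1}\sum_jG_{ij}\,\partial/\partial x_j$ with polynomials $G,G_{ij}$ of degree at most $2n\delta$. If $R$ is the denominator of $u$, then $\partial^Iu$ can be written over $R^{|I|+1}G^{2|I|}$. In this form each differentiation raises the degree by at most $\deg u+4n\delta$. So $\deg\partial^Iu\le L\delta$ for $|I|<N$.

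At a point of the displayed set, take a minimal offending $I$ and write $\partial^I=\partial_i\partial^{I'}$. The point lies in the exceptional set of Definition 3.4 for $\pi^{\tau|I'|}\partial^{I'}u$. Sum over $I$. ∎

**Proposition 3.6.** *There is a computable integer $C=C(n)$ with the following property. Put $L=(2k)^C$ if $\tau\ge1$, and $L=(2\delta)^C$ if $\tau=0$. If $(T,\gamma)$ is $(\tau,L)$-regular, there are $x\in T$ and a polydisc $\Psi$ with*
$$c(\Psi)\le\log_q|\operatorname{Jac}\gamma(x)|+n(n+2)\tau.$$

*Proof of Theorem 3.1, assuming Proposition 3.6.* Let $c$ be the least value of $c(\Psi)$. For $x\in S$, the polydisc $x+\pi^kz$ shows that $c\le nk$. Call $c-\log_q|\operatorname{Jac}\gamma(x)|$ the *deficit* of a chart at $x$, and let $\Delta$ be its maximum on $T$. We start from the chart $(S,\mathrm{id})$, with $\delta=D$ and $\Delta=c$, and improve it as long as $\Delta>0$.

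If the deficit is at most $\Delta/2$ on at least half of $T$, restrict to that part. Otherwise restrict to the part where it exceeds $\Delta/2$, and put
$$\tau=\Bigl\lfloor\frac{\Delta}{2n(n+2)}\Bigr\rfloor.$$
By Proposition 3.6 and the minimality of $c$, the restricted chart is not $(\tau,L)$-regular. So there are $i$, a function $u$ of degree at most $L\delta$, and a compact open set of relative measure at least $1/L$ on which $u$ is defined, $|u|\le1$ and $|\partial_iu|\ge q^{\tau+1}$. Restrict to this set and replace $\gamma_i$ by $u$. The Jacobian is multiplied by $\partial_iu$, so the new maximal deficit is at most $\Delta-\tau-1$.

In either case the new maximal deficit is at most $\bigl(1-\frac1{2n(n+2)}\bigr)\Delta$. The degree grows by a factor at most $L$, and the volume shrinks by a factor at most $2L$.

After $O_n(\log 2k)$ steps with $L=(2k)^C$, we have $\Delta<2n(n+2)$. After $O_n(1)$ further steps with $L=(2\delta)^C$, we have $\Delta\le0$. The final degree and the total loss of volume are both at most $(2D)^{O_n(1)}(2k)^{O_n(\log2k)}$. Finally, (3.1) gives $\operatorname{vol}T\le\delta^nq^{-c}$. ∎

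### 3.2. Proof of Proposition 3.6

Let $\mathcal H$ be the $\mathcal O$-module generated by $x_1,\dots,x_n$ and the $\pi^{-k_i}f_i$. It is free of rank at most $(\delta+1)^n$, its elements are bounded by $1$ on $T$, and $\pi^k\mathcal H\subseteq\mathcal O[x]$. We seek $\Psi$ with $u(\Psi)\in\mathcal O[[z]]$ for all $u\in\mathcal H$. Put
$$\delta_0=((n+1)\delta)^n,\qquad N_0=3(\delta+1)^n\delta_0^2,\qquad\Gamma=Q^{n(p-1)}.$$
Random elements of a lattice are chosen according to Haar measure. A proper submodule has probability at most $1/2$.

**Case 1: $\tau\ge1$, and either $p>k$ or $|p|\Gamma\ge1$.**

Apply Lemma 3.5, with $N=k$, to a random $u\in\mathcal H$. By Fubini's theorem, outside a set of measure at most $2(k+1)^n/L<1$ we have $|\partial^Iu(x)|\le Q^{|I|}$ for all $u\in\mathcal H$ and $|I|\le k$. Fix such an $x$.

For $|I|\le k$ we have $|I!|\ge Q^{-n|I|}$. Indeed, either $I!$ is a unit, or $|I!|\ge|p|^{|I|/(p-1)}\ge Q^{-n|I|}$. After substituting $z=\pi^{(n+1)\tau}\zeta$, the expansion of every $u\in\mathcal H$ is therefore integral up to order $k$.

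Let $\Psi_0\in\mathcal O[\zeta]^n$ be the expansion of $(x_1,\dots,x_n)$, truncated after order $k$. Then $u(\Psi_0)$ is integral up to order $k$, and $\pi^ku(\Psi_0)$ is integral. So $\Psi_0(\pi\zeta)$ is a polydisc. It satisfies the required bound because $n(n+1)\tau+n\le n(n+2)\tau$.

**Case 2: $\tau=0$ and $p>N_0$.**

Each member $u$ of a basis of $\mathcal H$ satisfies an irreducible relation $\Phi_u(\gamma,u)=0$, of degree at most $\delta_0$ by Bézout's theorem. Let $P(y)$ be the product, over the basis, of the leading coefficient, constant coefficient and discriminant of $\Phi_u(y,t)$ with respect to $t$. Then $\deg P\le N_0$, and $P\neq0$ since $p>\delta_0$. Scale $P$ to be integral with nonzero reduction.

Suppose that $|P(\gamma)|<1$ throughout $T$. Lemma 3.5, applied to $P(\gamma)/\pi$ with $N=N_0$, gives a point at which all partial derivatives of $\bar P$ of order at most $N_0$ vanish. This is impossible because $\deg\bar P<p$.

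Hence there is $x\in T$ for which $P(\gamma(x)+z)$ is a unit of $\mathcal O[[z]]$. Let $\mathcal O'$ be the completed maximal unramified extension of $\mathcal O$. Each $\Phi_u(\gamma(x)+z,t)$ defines a finite étale cover of $\operatorname{Spec}\mathcal O'[[z]][1/\pi]$ on which $t$ is a unit. Its degree is less than $p$, so its Galois group has order prime to $p$. By Abhyankar's lemma [SGA1, XIII.5.3], such a cover splits over $\mathcal O''[[z]][1/\pi]$, where $\mathcal O''$ is obtained by adjoining a root of $\pi$.

The expansion of $u$ at $x$ is one of the roots. It is thus a constant times a unit of $\mathcal O''[[z]]$. Since $|u(x)|\le1$, it lies in $\mathcal O[[z]]$. Take for $\Psi$ the expansion of $(x_1,\dots,x_n)$.

**Case 3: the remaining case.**

Here $|p|\Gamma<1$. Moreover $p\le k$ if $\tau\ge1$, and $p\le N_0$ if $\tau=0$. By the choice of $C$ we may thus assume $L\ge(2p)^{C'}$ for any prescribed $C'=C'(n)$. Put
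$$\epsilon=p^{-n}/200,\qquad m=2n^2\delta/\epsilon.$$
Let $P_m$ be the space of polynomials over $F$ of degree at most $m$, and let $M=\dim P_m$. The formula $\dim P_m=\binom{m+n}n$ gives
$$\dim P_{m-\delta}\ge(1-\epsilon)M,\qquad \dim P_{p(m+n\delta)}\le p^n\dim P_{m+n\delta}\le(1+\epsilon)p^nM.\tag{3.2}$$

*Step 1: a balanced lattice.* For a lattice $\Lambda\subset P_m$ put $B(x)=\max_{e\in\Lambda}|e(x)|$ and
$$\mathcal E(\Lambda)=\int_T\log_qB\,d\mu-\frac1M\log_q\operatorname{vol}\Lambda.$$
This quantity is bounded below. Indeed, a basis $e_1,\dots,e_M$ satisfies $|\det(e_i(x_j))|\le\prod_jB(x_j)$ on $T^M$. The left side is $\operatorname{vol}\Lambda$ times the absolute value of a fixed nonzero polynomial, whose logarithm is integrable.

Choose $\Lambda$ with $\mathcal E(\Lambda)$ within $\epsilon$ of the infimum. Enlarging it without changing $B$, we may assume that it contains every $e\in P_m$ with $|e|\le B$ on $T$.

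Say that $e\in\Lambda$ *leads at $x$* if $|e(x)|=B(x)$. For a subspace $U\subseteq\Lambda/\pi\Lambda$, let $\operatorname{Bs}U\subseteq T$ be the set where no element of $U$ leads. Replacing $\Lambda$ by the preimage of $U$ changes $\mathcal E$ by $\operatorname{codim}U/M-\mu(\operatorname{Bs}U)$. Hence
$$\mu(\operatorname{Bs}U)\le\operatorname{codim}U/M+\epsilon.\tag{3.3}$$
We also use (3.3) for subspaces $U\subseteq P_m$, through the reduction of $U\cap\Lambda$, which has the same codimension.

*Step 2: good points.* Let $R$ be the $(p-1)$-th power of the product of the denominators of the $\gamma_i$. Put
$$V=R^{-1}P_{pm+n(p-1)\delta},\qquad\Lambda'=\{w\in V:|w|\le B^p\text{ on }T\}.$$
Then $\Lambda'$ is a lattice, and $V$ contains $\gamma^JP_{pm}$ for all $J\in\{0,\dots,p-1\}^n$.

Let $\mathcal A\subset F[z]/(z_1^p,\dots,z_n^p)$ be the local ring of elements $\sum a_Iz^I$ with $|a_I|\le Q^{|I|}$. Its elements have coefficients of size at most $\Gamma$, and satisfy
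$$a^p-a(0)^p\in p\mathcal A.\tag{3.4}$$

Call $x$ *good* if, for an element $e_0$ leading at $x$, the expansion of $w/e_0^p$ lies in $\mathcal A$ for every $w\in\Lambda'$. Taking $w=ee_0^{p-1}$ shows that $e/e_0$ then has expansion in $\mathcal A$ for every $e\in\Lambda$. In particular, the condition does not depend on $e_0$.

Suppose that $x$ is not good, and choose $e_0\in\Lambda$ and $w\in\Lambda'$ at random. With probability at least $1/4$, the element $e_0$ leads at $x$ and the expansion of $w/e_0^p$ is not in $\mathcal A$. The relevant factorials are units, so $x$ then lies in the exceptional set of Lemma 3.5 for $w/e_0^p$, with $N=n(p-1)$. This function has degree at most $2pm$. For $C'$ large, the points that are not good thus have measure at most $4(N+1)^n/L\le\epsilon$.

*Step 3: a large space spanned by $p$-th powers.* Evaluation at $x$, suitably scaled, gives a linear form on $\Lambda/\pi\Lambda$. By (3.3), the common kernel of these forms at the good points has codimension $M'\ge(1-2\epsilon)M$. Choose good points $x^{(1)},\dots,x^{(M')}$ with independent forms. By Nakayama's lemma there are $e_1,\dots,e_{M'}\in\Lambda$ such that $e_i$ leads at $x^{(i)}$ and vanishes at the other $x^{(j)}$.

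Let $W\subseteq V$ be spanned by the $e_i^p\gamma^J$ with $J\in\{0,\dots,p-1\}^n$. We claim that
$$w=\sum c_{iJ}e_i^p\gamma^J\in\Lambda'\quad\Longrightarrow\quad\|c\|:=\max|c_{iJ}|\le\Gamma.\tag{3.5}$$
Expand $w/e_j^p$ at $x^{(j)}$. By (3.4), $(e_i/e_j)^p\in p\mathcal A$ for $i\ne j$. So the coefficients of $\sum_Jc_{jJ}(\gamma(x^{(j)})+z)^J$ have size at most $\Gamma\max(1,|p|\|c\|)$. The $(\gamma(x^{(j)})+z)^J$ form a basis of $\mathcal O[z]/(z_1^p,\dots,z_n^p)$. Hence
$$\|c\|\le\Gamma\max(1,|p|\|c\|),$$
and (3.5) follows from $|p|\Gamma<1$.

Applying (3.5) to the multiples of a linear relation shows that the $e_i^p\gamma^J$ are independent. By (3.2),
$$\operatorname{codim}_VW\le3\epsilon p^nM.\tag{3.6}$$

*Step 4: integrality to all orders.* Substitute $z=\pi^{(n+1)\tau}\zeta$. Call a good point $x$ *unobstructed* if, with $e_0$ leading at $x$, the expansion of $e/e_0$ lies in $\mathcal O+\pi^{n\tau}\mathcal O[[\zeta]]$ for every $e\in\Lambda$. This ring is local, so the choice of $e_0$ is immaterial.

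Let $x$ be good and obstructed. Let $\nu\ge1$ be the first order at which the condition fails. Let $t>Q^{-n}$ be the largest size of a coefficient of order $\nu$ among the $e/e_0$, attained at the monomial $\zeta^I$.

On the $\mathcal O$-algebra generated by $\Lambda/e_0$, let $\theta$ be the coefficient of $\zeta^I$, divided by a fixed element of size $t$ and reduced modulo $\pi$. The cross terms in a product have size at most $Q^{-2n}<t$. So $\theta$ is a nonzero derivation with respect to $u\mapsto\bar u:=u(x)\bmod\pi$. We claim that
$$\theta(w/e_0^p)=0\quad\text{whenever }w=ee'^{\,p-1}\in W\text{ with }e,e'\in\Lambda.\tag{3.7}$$

Write $w$ as in (3.5) and put $u_i=e_i/e_0$. Then $w/e_0^p=w_1+w_2$, where
$$w_1=\sum c_{iJ}u_i(x)^p\gamma^J,\qquad w_2=\sum c_{iJ}\bigl(u_i^p-u_i(x)^p\bigr)\gamma^J.$$
By (3.4) and (3.5), the expansion of $w_2$ lies in $\mathcal A$. Since $x$ is good, so does that of $w_1$. But $w_1$ is a polynomial of degree less than $p$ in each $z_i$. Its coefficient of $\zeta^I$ therefore has size at most $Q^{-n\nu}<t$.

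By the binomial theorem, the coefficients of order at most $\nu$ of $u_i^p-u_i(x)^p$ have size at most $\max(|p|t,Q^{-np})$. So the coefficient of $\zeta^I$ in $w_2$ has size at most $\max(\Gamma|p|t,Q^{-n})<t$. This proves (3.7).

For $e',e''\in\Lambda$ put
$$U(e',e'')=\{e\in P_m:\ ee'^{\,p-1}\in W,\ ee''^{\,p-1}\in W\}.$$
By (3.3) and (3.6), $\mu(\operatorname{Bs}U(e',e''))\le6\epsilon p^n+\epsilon\le7/200$.

For $e$ leading at $x$, put $\ell(e)=\theta(e/e_0)\big/\overline{e/e_0}$. Since $\theta(1)=0$ and $\theta\neq0$, evaluation and $\theta$ together map $\Lambda/e_0$ onto $\mathbb F_q^2$. So with probability $(1-q^{-1})^3\ge1/8$, random $e',e''$ both lead at $x$ and satisfy $\ell(e')\ne\ell(e'')$.

In that event $x\in\operatorname{Bs}U(e',e'')$. Indeed, if some $e\in U(e',e'')\cap\Lambda$ led at $x$, then (3.7) and the Leibniz rule in characteristic $p$ would give $\ell(e')=\ell(e)=\ell(e'')$. By Fubini's theorem, the good obstructed points have measure at most $56/200$.

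The points that are not good have measure at most $\epsilon$, and $\mu(\operatorname{Bs}P_{m-\delta})\le2\epsilon$ by (3.2) and (3.3). Hence there is a good unobstructed $x$ at which some $e_0\in\Lambda\cap P_{m-\delta}$ leads. For $u\in\mathcal H$ we have $ue_0\in P_m$ and $|ue_0|\le B$, so $ue_0\in\Lambda$. Thus $u=(ue_0)/e_0$ has an integral expansion in $\zeta$. The expansion of $(x_1,\dots,x_n)$ is the required polydisc. ∎

### 3.3. Proof of Proposition 3.2

Each component of $\mathcal J$ is stable under rescaling $t$. So it contains the constant jets over its image in $\mathbb A^n$, and this image is closed. There is therefore a Zariski neighborhood $\Omega$ of $a$ with $\dim\mathcal J|_\Omega=\dim_a\mathcal J$.

For an unramified extension $F'/F$ with residue field $\mathbb F_{q'}$, let $N(q')$ count the solutions of our congruences in $(\mathcal O_{F'}/\pi^k)^n$ that reduce into $\Omega$. Put $c=c(\Psi)$. It suffices to prove that, as $q'\to\infty$,
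$$q'^{\,nk-c}\ll N(q')\ll q'^{\,\dim\mathcal J|_\Omega}.$$

*Lower bound.* By Artin approximation [Art69, Theorem 1.10], a solution in $\mathcal O[[z]]$ of polynomial equations over $\mathcal O[z]$ can be approximated to any order in the henselization at $(\pi,z)$. Apply this to the equations $f_i(\Psi)=\pi^{k_i}w_i$. Keeping $a$ and $c$, we may assume that $\Psi$ and the $w_i$ are regular on an affine étale neighborhood $U$ of that point, with trivial residue extension.

Shrink $U$ so that its special fiber is connected and maps into $\Omega$. This fiber is smooth and has a rational point, so it is geometrically irreducible. Write $\operatorname{Jac}\Psi=\pi^{c'}\phi$ with $c'\le c$ and $\bar\phi\ne0$.

By the Lang–Weil estimates, $\bar\phi$ is nonzero at $\ge q'^n/2$ points of $U(\mathbb F_{q'})$ for large $q'$. Each gives a residue disc of volume $q'^{-n}$. Where $\phi\ne0$, the fibers of $\Psi$ on $F'$-points have cardinality bounded independently of $F'$. By change of variables, the image of these discs has volume $\gg q'^{-c}$. This proves the lower bound.

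*Upper bound.* Write $x=\sum_{l<k}[x_l]\pi^l$ in Teichmüller digits, and give the coordinates of $x_l$ weight $l$. Let $f_{il}$ be the coefficient of $t^l$ in $\bar f_i(\sum x_lt^l)$. It is homogeneous of weight $l$, and the $f_{il}$ with $l<k_i$ define $\mathcal J$.

Expanding, $f_i(x)$ is a sum of terms $[u]\pi^l$, where $u$ is a monomial over $\mathbb F_q$ of weight at most $l$. In position $l$, the monomials of weight exactly $l$ add up to $f_{il}$. Addition of digits follows a rule
$$[u]+[v]=[u+v]+\sum_{l\ge1}[\sigma_l(u,v)]\pi^l,\qquad\sigma_l\in\mathbb F_q[u^{1/p^\infty},v^{1/p^\infty}],$$
independent of $F'$. The $\sigma_l$ are homogeneous of degree one, because $[\,\cdot\,]$ is multiplicative. Thus carrying raises the position of a term without raising its weight. It follows that $f_i(x)=\sum_l[P_{il}]\pi^l$, where $P_{il}$ is independent of $F'$ and every monomial of $P_{il}-f_{il}$ has weight less than $l$.

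For large $b$, the $P_{il}^{p^b}$ with $l<k_i$ are polynomials. They define an $\mathbb F_q$-scheme $\mathcal G$ whose $\mathbb F_{q'}$-points are the solutions. Fix a geometric value of $x_0$, and homogenize $P_{il}^{p^b}$ to weight $lp^b$ using a new variable $\xi$ of weight one. The resulting zero set is a cone for positive weights, so all its components contain the origin. Its slices $\xi=1$ and $\xi=0$ are the fibers $\mathcal G_{x_0}$ and $\mathcal J_{x_0}$.

Hence $\dim\mathcal G_{x_0}\le\dim\mathcal J_{x_0}$ for every $x_0$, and so $\dim\mathcal G|_\Omega\le\dim\mathcal J|_\Omega$. This proves the upper bound. ∎

### 3.4. Optimality of the bounds and further remarks

The exponent of $q$ in Theorem D is optimal, by the Lang–Weil estimates for constant schemes over $\mathbb F_q[[t]]$. Some growth of $\Theta$ is necessary, since $J_{k-1}$ of $x_1\cdots x_n=0$ has $\binom{k+n-1}{n-1}$ top-dimensional components.

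We do not know whether $\Theta$ can be taken polynomial in $k$. If $F$ has characteristic $p$, then $|p|=0$ and Case 3 applies at every step. The same proof then gives the polynomial factor $(2D)^{C_n}(2k)^{C_n\log p}$.

## 4. Number theoretic characterization of the (FRS) property

For $f=(f_1,\dots,f_r)$, a *$(k,j)$-polydisc* is a polydisc for the system $\operatorname{val}f\ge k$, $\operatorname{val}\mathcal I\ge j$. From now on $\Theta$ is formed with $nD$ in place of $D$, to accommodate the minors. Corollary 3.3 gives
$$h(k,j)\le\Theta(k)\,q^{\dim C_{k,j}(Z_{\mathbb F_q})-kd}.\tag{4.1}$$

### 4.1. Uniformity in the equations

Polydiscs can be replaced by polynomial maps of bounded degree at small cost. Given a $(k,j)$-polydisc $\Psi$ and $m\ge2$, let $\Psi^{(m)}$ consist of the terms of degree less than $m$ in $\Psi(\pi^{k/m}z)$. Its coefficients lie in the valuation ring $\overline{\mathcal O}$ of $\overline F$. The omitted terms are divisible by $\pi^k$. So $\Psi^{(m)}$ has the same center, satisfies the same congruences, and
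$$\operatorname{val}\operatorname{Jac}\Psi^{(m)}(0)=c(\Psi)+nk/m.\tag{4.2}$$

Let $\mathcal U$ be the affine space over $\mathbb Z$ of pairs $(f,a)$, where $f$ consists of $r$ polynomials of degree at most $D$ and $a\in\mathbb A^n$. By Chevalley's theorem, $(f,a)\mapsto\dim_aC_{k,j}(V(f))$ is upper semicontinuous on $\mathcal U$.

**Lemma 4.1.** *Let $R$ be a valuation ring containing a field, with valuation $v$. Let $f\in R[x]^r$, $\Psi\in R[z]^n$ and $u,u'\in R$, with $0<v(u')\le v(u)<\infty$. Suppose that $u$ divides $f(\Psi)$, that $u'$ divides the minors evaluated at $\Psi$, and that*
$$v(\operatorname{Jac}\Psi(0))<r\,v(u)+s\,v(u')$$
*for a rational $s>0$. Let $(\bar f,a)$ be the reduction of $(f,\Psi(0))$. Then $\dim_aC_{k,j}(V(\bar f))>kd-sj$ for some $1\le j\le k$.*

*Proof.* The hypotheses are witnessed by finitely many elements of $R$, some required to lie in its maximal ideal. They thus hold in a Noetherian local subring dominated by $R$, and in a discrete valuation ring dominating that subring. After completing, we may assume $R=\kappa[[t]]$, without changing the point of $\mathcal U$ defined by $(\bar f,a)$.

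Put $k=v(u)$, $j=v(u')$ and $c=v(\operatorname{Jac}\Psi(0))$. Truncate $f$ and $\Psi$ modulo $t^{k+c+1}$. Let $R_0\subseteq\kappa$ be generated by their coefficients and the inverse of the leading coefficient of $\operatorname{Jac}\Psi(0)$.

At each closed point of $\operatorname{Spec}R_0$ we obtain a $(k,j)$-polydisc over some $\mathbb F_q[[t]]$, with the same $c$. Proposition 3.2 gives $\dim_aC_{k,j}\ge nk-c>kd-sj$ there. Closed points are dense, so the same bound holds at the generic point. ∎

**Proposition 4.2.** *There is $\lambda_0=\lambda_0(n,D)>0$ with the following property. If $Z\subseteq\mathbb A^n$ is defined over a finite field by $r\le n$ equations of degree at most $D$, and $\lambda(Z)>0$, then*
$$\dim C_{k,j}(Z)\le kd-\lambda_0j\qquad(1\le j\le k\le3j).$$

*Proof.* Otherwise, for some fixed $r$, there are $Z_i=V(f^{(i)})$ with $\lambda(Z_i)>0$ and $1\le j_i\le k_i\le3j_i$ such that
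$$\dim C_{k_i,j_i}(Z_i)>k_id-j_i/i.$$
Apply Theorem 3.1 over $F_i=\mathbb F_{q_i}((t))$, with $q_i$ large and a top-dimensional component defined over $\mathbb F_{q_i}$. Comparison with the Lang–Weil estimates gives a $(k_i,j_i)$-polydisc $\Psi_i$ with
$$c(\Psi_i)\le nk_i-\dim C_{k_i,j_i}(Z_i)<rk_i+j_i/i.$$
Let $\xi_i\in\mathcal U$ be the point given by $f^{(i)}$ and the center of $\Psi_i$.

Let $R$ be a nonprincipal ultraproduct of the rings $\overline{\mathcal O}_{F_i}$. It is a valuation ring containing a field. The sequence $(f^{(i)},\Psi_i(0))$ reduces to a point $\xi\in\mathcal U$. The prime ideal of $\xi$ is finitely generated, so $\xi_i\in\overline{\{\xi\}}$ for almost all $i$.

Fix such an index $i_0$, a rational $s$ with $0<s<\lambda(Z_{i_0})$, and $m>\max(1,6n/s)$. By (4.2), Lemma 4.1 applies to $(\Psi_i^{(m)})$, $u=(t^{k_i})$ and $u'=(t^{j_i})$. So for some $k,j$ we have $\dim_aC_{k,j}>kd-sj$ at $\xi$, and hence at its specialization $\xi_{i_0}$. This contradicts $s<\lambda(Z_{i_0})$. ∎

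*Proof of Theorem B.* By Proposition 2.2, $\lambda(Z_{\mathbb F_q})>0$. Dimensions are integers, so Proposition 4.2 and (4.1) give the hypothesis of Lemma 2.4 with $b=1$ and $\lambda=\lambda_0$. Take $s=\lambda_0/4$. ∎

The constant $\lambda_0$ is ineffective. However, if $\lambda(Z_{\mathbb F_q})\ge\lambda>0$ is known, then (4.1) and Lemma 2.4 allow every $s<\lambda/2$, with a constant computable from $n$, $D$ and $\lambda-2s$.

This range of $s$ cannot be extended beyond $\lambda/2$. For the quadric $x_1x_2+\dots+x_{2m-1}x_{2m}=0$ with $m\ge2$, blowing up the vertex shows that $(Z,\mathcal I^{2m-2})$ is log canonical. So we may take $\lambda=2m-2$. On the other hand, orthogonality of characters gives
$$g(l+1)-g(l)=(1-q^{-1})q^{-(l+1)(m-1)}.$$

### 4.2. The characterization

Let $\varphi$ be as in Section 1.3. Since $X$ and $Y$ are smooth, $X$ has a finite cover by open sets, each cut out by $n-d$ equations in $\mathbb A^n$ over an affine open subset of $Y$. Let $h_F(y,k,j)$ be $q^{-kd}$ times the number of points of $\varphi^{-1}(y\bmod\mathfrak m_F^k)$ at which the $d$-th Fitting ideal of $\Omega_{X/Y}$ vanishes modulo $\mathfrak m_F^j$. For $j=1$ this is the function $h$ of [CGH].

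**Theorem 4.3.** *The following are equivalent, and imply conditions (2)–(5) of Theorem A.*

*(a) Every closed fiber $Z$ satisfies $\lambda(Z)>0$.*

*(b) There are $C,s>0$ such that $h_F(y,k,j)\le Cq^{-\lceil sj\rceil}$ for all $F\in\mathrm{Loc}$, $y\in Y(\mathcal O_F)$ and $1\le j\le k$.*

*Proof of Theorems 4.3 and A.* For (a)⇒(b), apply Proposition 4.2, (4.1) and Lemma 2.4 on each member of the cover, and add. For (b)⇒(a), take $F=\mathbb F_q((t))$ and a constant point $y$ with fiber $Z$. Then $h_F(y,k,j)=q^{-kd}\#C_{k,j}(Z)(\mathbb F_q)$, and the Lang–Weil estimates give $\lambda(Z)\ge s$.

Proposition 2.2 gives (1)⇒(a). The identity (2.2) holds on each residue class, hence on $X$. So (b)⇒(4), and clearly (4)⇒(3).

Next, each of (2) and (3) forces every nonempty closed fiber $Z$ to be reduced of pure dimension $d$. All components of $Z$ have dimension at least $d$. If $\dim Z>d$, then $\dim J_1(Z)\ge2\dim Z$. If $\dim Z=d$ and $Z$ is not reduced, then, being Cohen–Macaulay, it is nonreduced along a component, and $\dim J_1(Z)\ge2d+1$. In both cases
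$$\dim J_1(Z)-2d>\dim Z-d\ge0.$$
The Lang–Weil estimates then make $g_F(y,2)-g_F(y,1)$ unbounded above, a contradiction.

Thus, under (2) or (3), $\varphi$ is locally a relative complete intersection, hence flat, and $g_F(y,1)$ is uniformly bounded. In particular (3)⇒(2).

The number $g_F(y,k)$ is the ratio of the two measures in (5) on the residue class of $y$ modulo $\mathfrak m_F^k$. So (5)⇒(2). Under (4), these locally constant functions of $y$ are uniformly bounded and converge uniformly. Their limit is the density, so (4)⇒(5).

It remains to show that (2) forces each closed fiber $Z$ to be canonical. We work on a member of the cover, with $\omega=dx/df$. For $F=\mathbb F_q((t))$ and constant $y$, Lemma 2.3 gives
$$\int_{Z(\mathcal O_F)\cap Z^{\rm sm}(F)}|\omega|=\sum_im_i\le\sup_kg_F(y,k)<\infty.$$
Suppose that $\omega$ has a pole of order $b\ge1$ along a prime divisor on a normal birational model of $Z$. Choose a general point of the divisor, and enlarge $\mathbb F_q$ so that everything is defined over it. Local coordinates identify the $\mathcal O_F$-points through it with $(t\mathcal O_F)^d$, where $|\omega|=|z_1|^{-b}|dz|$. Outside a null set these points inject into the domain of integration. The integral therefore diverges, a contradiction. ∎

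### 4.3. Primes of bad reduction

*Proof of Theorem C.* We may assume that $Y$ is affine and that $X$ is closed in $\mathbb A^n_Y$. Choose finitely many functions $u_i$ whose nonvanishing loci cover $X_{\mathbb Q}$, such that on $\{u_i\ne0\}$ the scheme $X_{\mathbb Q}$ is defined by a tuple $f^{(i)}$ of $n-d$ elements of the ideal of $X$. Some integer $N_1\ge1$ lies in the ideal generated by the $u_i$ on $X$.

At a point over $\mathcal O/\pi^k$, some $u_i$ divides $N_1$. So the point lifts to
$$V(f^{(i)},u_iw-N_1)\subseteq\mathbb A^{n+1}_Y.$$
Over $\mathbb Q$ this scheme is an open subscheme of $X_{\mathbb Q}$. We may therefore assume that $X\subseteq\mathbb A^n_Y$ is defined by $r=n-d$ equations. For $y\in Y(\mathcal O/\pi^k)$, lift the equations of the fiber to $\mathcal O[x]$ without raising their degrees.

We claim that there are $\lambda>0$ and $N\ge1$ such that every $(k,j)$-polydisc for such a lift, with $1\le j\le k\le3j$, satisfies
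$$c(\Psi)\ge rk+\lambda j-\operatorname{val}N.\tag{4.3}$$
Otherwise there is a sequence of examples with $c(\Psi_i)<rk_i+j_i/i-\operatorname{val}(i!)$. Let $R$ be a nonprincipal ultraproduct of the $\overline{\mathcal O}_{F_i}$, with all nonzero integers inverted. It is a valuation ring containing $\mathbb Q$. Put $u=(\pi_i^{k_i})$ and $u'=(\pi_i^{j_i})$.

Since $\operatorname{val}(i!)<(3r+1)j_i$, the element $u'$ divides no nonzero integer in the ultraproduct. So $v(u')>0$ in $R$. The point $(y_i)\in Y(R/uR)$ thus reduces to a point of characteristic zero. Its fiber $Z$ has $\lambda(Z)>0$ by Proposition 2.2.

Choose a rational $s$ with $0<s<\lambda(Z)$. For large fixed $m$, (4.2) shows that $\Psi=(\Psi_i^{(m)})$ satisfies
$$v(\operatorname{Jac}\Psi(0))\le r\,v(u)+\tfrac s2v(u')<r\,v(u)+s\,v(u').$$
Lemma 4.1 now contradicts $s<\lambda(Z)$. This proves (4.3).

By Theorem 3.1 and (4.3), Lemma 2.4 applies with $b=|N|_F^{-1}$. Hence $h(k,1)\le C|N|_F^{-1}$. Finally $g(k)=m_0+h(k,1)$, and $m_0$ is the normalized number of $\mathbb F_q$-points at which $df$ has rank $r$. It is at most $D^r$ by Bézout's theorem. ∎

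### 4.4. Number-theoretic estimates for $E$-smooth and $\varepsilon$-jet-flat morphisms

The method also extends the upper bounds of [CGH, Theorems 4.11 and 4.12] to all residue characteristics, the second with a larger factor in $k$.

**Corollary 4.4.** *Let $\varphi$ be as in Section 1.3. The following hold for all $F\in\mathrm{Loc}$, $y\in Y(\mathcal O_F)$ and $k\ge1$, with $C$ independent of these.*

1. *If $\varphi$ is (FRS) and every closed fiber satisfies $\dim C_{k,1}(Z)\le kd-E$ for all $k$, then $|g_F(y,k)-g_F(y,1)|\le Cq^{-E}$.*
2. *If every closed fiber satisfies $\dim J_{k-1}(Z)\le k(d+\beta)$ for all $k$, then $g_F(y,k)\le C(2k)^{C\log(2k)}q^{k\beta}$.*

*Proof.* In (1), the inclusion $C_{k,j}\subseteq C_{k,1}$, (4.1) and Proposition 4.2 allow us to replace the exponent in (2.1) by $\max(E,\lambda_0i)$. The sum is then $O(q^{-E})$, and (2.2) applies. For (2), apply Theorem D on each member of the cover. ∎
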